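# Computing Treewidth Close to Chordal Graphs: Algorithms and Hardness for Deletion Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treewidth can be computed in polynomial time on chordal graphs, and more generally on every graph class with polynomially many minimal separators. We study what happens when $\ell$ arbitrary vertices are added to such a graph. Bodlaender, Jansen and Kratsch left the complexity of this parameterization open for chordal graphs and for cographs. We settle both cases. For every class with polynomially many minimal separators, we compute the treewidth in time $n^{O(\ell)}$. For cographs we give a fixed-parameter algorithm with running time $2^{O(\ell\log\ell)}n^{O(1)}$. In contrast, the problem is W[P]-hard for chordal graphs, and even for split graphs. The algorithms share two features with the Vertex Cover kernel of Jansen and Bodlaender: local quantities only matter up to the size of the deletion set, and the interaction with that set is controlled by its subsets of size at most two.

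## 1 Introduction

The Treewidth problem asks, for a graph $G$ and an integer $k$, whether $G$ has a tree decomposition of width at most $k$. It is NP-complete [1], and its role in algorithm design has made it one of the central problems of parameterized complexity. A problem with parameter $\ell$ is *fixed-parameter tractable* (FPT) if it can be solved in time $f(\ell)n^{O(1)}$, and it belongs to XP if it can be solved in time $n^{f(\ell)}$, for a computable function $f$.

Two kinds of input are known to be easy. The first kind has small treewidth: the problem is FPT in $k$ [3], and can be solved in time $2^{O(k^2)}n^{O(1)}$ [12]. The second kind may have large treewidth, but has few minimal separators. Bouchitté and Todinca [7, 8] showed that treewidth is computable in time polynomial in their number. This covers chordal graphs, cographs, permutation graphs, circle graphs, circular-arc graphs and weakly chordal graphs.

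The second condition is fragile. If two vertices are joined by $t$ internally disjoint paths of length three, the graph has at least $2^t$ minimal separators, although deleting the two vertices leaves a matching. It is therefore natural to ask whether Treewidth stays tractable on graphs that are a few vertex deletions away from such a class.

Bodlaender, Jansen and Kratsch [4] examined a hierarchy of deletion distances. The problem is FPT when parameterized by the distance to a forest, to a disjoint union of cliques, or to the complement of such a union. Their overview [4, Figure 1] marks three parameterizations as having unknown complexity: the distances to chordal graphs, to cographs, and to interval graphs. The chordal case is the most basic one, since the treewidth of a chordal graph is its clique number minus one. Mancini [14] gave a polynomial-time algorithm for split graphs with one added vertex. To our knowledge, none was known for split graphs with two.

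**Our Results.** For a graph class $\mathcal G$ we consider the following problem. The set $X$ is called a *modulator*.

> $\mathcal G$-Treewidth
> **Instance:** A graph $G$ on $n$ vertices, a set $X\subseteq V(G)$ with $G-X\in\mathcal G$, and an integer $k\ge0$.
> **Parameter:** $\ell:=|X|$.
> **Question:** Is the treewidth of $G$ at most $k$?

*Upper bounds.* If the graphs in $\mathcal G$ have polynomially many minimal separators, then $\mathcal G$-Treewidth can be solved in time $n^{O(\ell)}$ (Theorem 1). This places all three open parameterizations in XP. For cographs the problem is FPT, with running time $2^{O(\ell\log\ell)}n^{O(1)}$ (Theorem 2).

*Lower bounds.* For split graphs, and hence for chordal graphs, the problem is W[P]-hard (Theorem 3). So it is not FPT unless FPT = W[P], which would collapse the entire W-hierarchy.

*Techniques.* Our algorithms have parallels in the kernel of Jansen and Bodlaender [11] for Vertex Cover parameterized by a feedback vertex set $X$. They measure the loss that a choice inside $X$ causes in $G-X$, and call it the number of *conflicts*. A loss of $|X|$ or more need not be analyzed, because one can then give up $X$ altogether. They also show that the presence of conflicts is witnessed by *chunks*, which are independent subsets of $X$ with at most two vertices.

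The analogue of the first idea is that a bag with $|X|$ free places can absorb all of $X$. By itself this does not finish a decomposition, since $X$ may have to leave the bags again to make room for a large clique further on. We remove this difficulty by working with brambles, the obstructions to small treewidth. This reduces the problem to independent tests, one for each candidate bag of $G-X$. Within such a test, $|X|$ free places do settle the answer. For cographs we then use chunks to confine the search to $\ell^{O(1)}$ relevant vertices at a time.

**Related Work.** Liedloff, Montealegre and Todinca [13] gave FPT algorithms for finding induced subgraphs of constant treewidth, parameterized by a modulator to a class with few minimal separators. We combine our tests using the dynamic program of Bouchitté and Todinca [7]. The search within one test adapts the *commitment* technique of Tamaki [16] for directed pathwidth, with a contraction argument in the style of safe separators [5]. Decomposing a graph only far enough to cover a prescribed vertex set is also central in the work of Korhonen and Lokshtanov [12]. Our hardness proof follows Arnborg, Corneil and Proskurowski [1] in using a large clique to turn treewidth into an ordering problem.

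**Organization.** Section 2 collects the tools we need. Section 3 presents the general algorithm, and Section 4 the FPT algorithm for cographs. The hardness proof is in Section 5.

## 2 Preliminaries

Graphs are finite and simple. For $D\subseteq V(G)$, the set $N(D)$ consists of the vertices outside $D$ with a neighbor in $D$, and $N[D]:=N(D)\cup D$. Neighborhoods are taken in $G$ unless a subscript indicates otherwise. A vertex set is *connected* if it is nonempty and induces a connected graph. We identify components with their vertex sets, and write $[t]:=\{1,\dots,t\}$.

A *tree decomposition* assigns a *bag* of vertices to each node of a tree, such that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its width is the largest bag size minus one. The treewidth $\mathrm{tw}(G)$ is the minimum width, and it does not increase under taking minors.

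A graph is *chordal* if it has no induced cycle of length at least four. Equivalently, it has a tree decomposition whose bags are cliques. A *split graph* is a graph whose vertex set can be partitioned into a clique and an independent set; such graphs are chordal. A *cograph* is a graph with no induced path on four vertices.

A *triangulation* of a graph is a chordal supergraph on the same vertex set. It is *minimal* if its edge set is inclusion-minimal. We have $\mathrm{tw}(G)\le k$ if and only if $G$ has a triangulation with clique number at most $k+1$. A *potential maximal clique* is a maximal clique of some minimal triangulation. A *minimal separator* is an inclusion-minimal set separating some pair of nonadjacent vertices.

**Proposition 1** ([2, 8])**.** *The potential maximal cliques of a graph can be listed in time polynomial in its number of vertices and its number of minimal separators.*

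Two vertex sets *touch* if they intersect or are joined by an edge. A *bramble* is a family of pairwise touching connected sets, called its *elements*. Its *order* is the minimum size of a set that meets all elements.

**Proposition 2** ([15])**.** *A graph has treewidth greater than $k$ if and only if it has a bramble of order at least $k+2$.*

The Helly property for subtrees of a tree gives the first of the following standard facts. The second follows by applying it to $A$ and the singletons in $N(A)$.

**Observation 1.**

1. For every bramble and every tree decomposition, some bag meets all elements of the bramble.
2. If $A$ is a connected set in a chordal graph and $N(A)$ is a clique, then some vertex of $A$ is adjacent to all of $N(A)$.

For a connected set $D$, let $G\langle D\rangle$ be obtained from $G[N[D]]$ by making $N(D)$ a clique. We call $D$ *good* if $\mathrm{tw}(G\langle D\rangle)\le k$, and *bad* otherwise. The next recurrence goes back to [1].

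**Lemma 1.** *A connected set $D$ is good if and only if $|N(D)|\le k$ and there is a vertex $v\in D$ such that all components of $G[D]-v$ are good.*

*Proof.* Suppose that $D$ is good, and take a triangulation of $G\langle D\rangle$ with clique number at most $k+1$. By Observation 1 it has a clique $N(D)\cup\{v\}$ with $v\in D$. Hence $|N(D)|\le k$, and the triangulation contains $G\langle A\rangle$ for each component $A$ of $G[D]-v$.

Conversely, start with the bag $N(D)\cup\{v\}$. For each component $A$, attach a decomposition of $G\langle A\rangle$ of width at most $k$ at a bag containing $N(A)$. ∎

**Lemma 2.** *Let $D'\subseteq D$ be connected sets. A connected set $U$ with $D'\subseteq U\subseteq D$ that minimizes $|N(U)|$ can be found in polynomial time. If $D$ is good, then every such minimizer is good.*

*Proof.* For a connected set $A\subseteq D$, consider the paths from $N(A)$ to $N(D)$ in $G[N[D]]-A$, including paths with one vertex. If $A\subseteq U'\subseteq D$, then $N(U')$ meets all these paths. Conversely, suppose that $S\subseteq N[D]\setminus A$ meets all of them. Then the component $U'$ of $G-S$ containing $A$ satisfies $U'\subseteq D$ and $N(U')\subseteq S$.

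Taking $A=D'$, we find a minimizer by a minimum vertex cut computation. Taking $A=U$ for a minimizer $U$, Menger's theorem gives $|N(U)|$ disjoint paths from $N(U)$ to $N(D)$ that avoid $U$. Contracting them in $G\langle D\rangle$ makes $N(U)$ a clique. So $G\langle U\rangle$ is a minor of $G\langle D\rangle$. ∎

## 3 Polynomial Time for Fixed Deletion Distance

Fix an instance $(G,X,k)$ and put $H:=G-X$. By adding isolated vertices if necessary, we assume that $H$ is nonempty and $\ell\ge2$. In Section 3.1 we reduce the problem to a test on individual subsets of $V(H)$. Section 3.2 implements the test, and Section 3.3 assembles the algorithm.

### 3.1 Reduction to single bags

**Definition 1.** Let $\Omega\subseteq V(H)$. An *$\Omega$-bramble* is a bramble in $G$ of order at least $k+2$ all of whose elements meet $\Omega\cup X$. It *occupies* a set $D\subseteq V(G)\setminus\Omega$ if one of its elements is contained in $D$. The set $D$ is *vacant* if no $\Omega$-bramble occupies it.

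Subsets of vacant sets are vacant, and so is every set disjoint from $\Omega\cup X$. The following lemma lets us narrow down the location of a bramble.

**Lemma 3.** *Suppose that an $\Omega$-bramble occupies $D\subseteq V(G)\setminus\Omega$, and let $T$ satisfy $|N(D)\cup T|\le k+1$. Then the bramble occupies a component of $G[D\setminus T]$ that meets $X$.*

*Proof.* Some element $E$ avoids $N(D)\cup T$. It touches an element contained in $D$, so it meets $N[D]$. Since $E$ is connected and avoids $N(D)$, it lies in $D\setminus T$. In particular it avoids $\Omega$, and therefore meets $X$. ∎

Taking $T=D\cap X$ gives our counterpart of the rule in [11] that disposes of chunks with $|X|$ conflicts.

**Observation 2.** If $D\subseteq V(G)\setminus\Omega$ and $|N(D)|+|D\cap X|\le k+1$, then $D$ is vacant.

**Definition 2.** A set $\Omega\subseteq V(H)$ is *feasible* if it is contained in a bag of some tree decomposition of $G$ of width at most $k$. It is *safe* if $|\Omega|\le k+1$ and all components of $G-\Omega$ are vacant. A *bag test* is an algorithm that accepts its input $\Omega$ whenever $\Omega$ is feasible, and accepts it only if $\Omega$ is safe.

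A bag test may give either answer on a set that is safe but not feasible. We use this freedom throughout. If $\Omega$ is feasible, then making it a clique keeps the treewidth at most $k$, which gives the following.

**Observation 3.** If $\Omega$ is feasible, then all components of $G-\Omega$ are good.

**Lemma 4.** *If $H$ has a tree decomposition whose bags are all safe, then $\mathrm{tw}(G)\le k$.*

*Proof.* Otherwise $G$ has a bramble $\mathcal B$ of order at least $k+2$. The elements that avoid $X$ form a bramble in $H$. By Observation 1, some bag $\Omega$ meets all of them, so $\mathcal B$ is an $\Omega$-bramble. Since $|\Omega|\le k+1$, some element avoids $\Omega$. The component of $G-\Omega$ containing it is not vacant, a contradiction. ∎

Thus the tests for different bags need no coordination, although all of them involve the same modulator. To combine their answers we use the dynamic program of [7], and include the argument for completeness.

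**Lemma 5.** *Given the potential maximal cliques of $H$ and the answer of a bag test on each of them, one can decide in polynomial time whether $\mathrm{tw}(G)\le k$.*

*Proof.* Let $\mathcal P$ be the list of accepted sets. Recursively, call a connected set $A\subseteq V(H)$ *solvable* if there is an $\Omega\in\mathcal P$ with $N_H(A)\subsetneq\Omega\subseteq N_H[A]$ such that all components of $H[A\setminus\Omega]$ are solvable. We answer yes if all components of $H$ are solvable. Every set that arises is a component of $H$, or of $H-\Omega$ for some $\Omega\in\mathcal P$. So the recursion can be evaluated in polynomial time.

If the answer is yes, then the chosen sets $\Omega$, arranged along the recursion, form a tree decomposition of $H$. Its bags are safe, so $\mathrm{tw}(G)\le k$ by Lemma 4.

Conversely, suppose that $\mathrm{tw}(G)\le k$. Take a triangulation of $G$ with clique number at most $k+1$. Its restriction to $V(H)$ contains a minimal triangulation $H'$ of $H$. The maximal cliques of $H'$ are feasible, so they belong to $\mathcal P$.

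Let $\Omega$ be a clique of $H'$, possibly empty. Keep only those edges of $H'$ that lie inside $\Omega$, or inside $N_H[A]$ for a component $A$ of $H-\Omega$. The resulting graph contains $H$. It is chordal, since it is glued from chordal graphs along cliques. By minimality it equals $H'$. Hence $N_{H'}(A)=N_H(A)$ for every such component $A$.

We show by induction on $|A|$, over all choices of $\Omega$, that each such $A$ is solvable. By Observation 1, some maximal clique $\Omega'$ of $H'$ contains $N_H(A)$ and a vertex of $A$. Then $\Omega'\subseteq N_{H'}[A]=N_H[A]$. The components of $H[A\setminus\Omega']$ are smaller components of $H-\Omega'$, so they are solvable, and so is $A$. The case $\Omega=\emptyset$ shows that the answer is yes. ∎

### 3.2 Testing a bag

Fix $\Omega\subseteq V(H)$. All sets $D$, $D'$, $A$ and $U$ in this subsection are connected subsets of $V(G)\setminus\Omega$.

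A *verdict* on $D$ is one of the statements "$D$ is vacant" and "$D$ is bad", and it is required to be true. We write $D\to U$ if every $\Omega$-bramble that occupies $D$ also occupies $U$. This relation is transitive. Moreover, $D\to D'$ and $D'\subseteq U$ imply $D\to U$.

**Definition 3.** A set $U\subsetneq D$ is a *substitute* for $D$ if $D\to U$, and $U$ is good whenever $D$ is good.

A verdict on a substitute is also a verdict on $D$. A substitute for a substitute for $D$ is again a substitute for $D$. So a search that finds a substitute can commit to it and never needs to return to $D$.

**Lemma 6.** *A verdict on a connected set $D\subseteq V(G)\setminus\Omega$ can be computed in time $n^{O(\ell)}$.*

*Proof.* We define two procedures, each taking a set $D$ and an integer $q\ge|D\cap X|$.

- $\mathrm{Decide}(D,q)$ returns a verdict on $D$.
- $\mathrm{Push}(D,q)$ returns either a verdict on $D$, or a substitute $U$ for $D$ with $|N(U)|<|N(D)|$.

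If $q=0$, then Decide returns "vacant". Otherwise it calls Push repeatedly, each time replacing $D$ by the returned substitute, until it obtains a verdict. The procedure $\mathrm{Push}(D,q)$ works as follows.

1. If $|N(D)|>k$, return "bad". If $|N(D)|+|D\cap X|\le k+1$, return "vacant".
2. Examine each vertex $v\in D$ in turn.
   - **(a)** Call $\mathrm{Decide}(A,\lfloor q/2\rfloor)$ on every component $A$ of $G[D]-v$ with $|A\cap X|\le q/2$. If some call returns "bad", reject $v$ and go to the next vertex.
   - **(b)** If there is no other component, return "vacant". Otherwise let $A^*$ be the unique component with more than $q/2$ vertices of $X$.
   - **(c)** If $|N(A^*)|\le|N(D)|$, put $D':=A^*$. Otherwise call $\mathrm{Push}(A^*,q)$. If it returns "vacant", return "vacant". If it returns "bad", reject $v$ and go to the next vertex. If it returns a set, call that set $D'$.
   - **(d)** Compute a minimizer $U$ between $D'$ and $D$ as in Lemma 2, taking $U=D'$ if $D'$ is a minimizer. If $|N(U)|<|N(D)|$, return $U$. Otherwise replace $D$ by $U$ and restart at step 1.
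3. If all vertices have been rejected, return "bad".

**Correctness.** Step 1 is justified by Lemma 1 and Observation 2. A vertex $v$ is rejected only if $G[D]-v$ has a bad component, so Lemma 1 also justifies step 3.

In step 2 we have $|N(D)\cup\{v\}|\le k+1$. By Lemma 3, every $\Omega$-bramble occupying $D$ occupies a component of $G[D]-v$. When step (b) is reached, the components treated in (a) are vacant. So $D$ is vacant if $A^*$ does not exist, and $D\to A^*$ if it does. This justifies the answers "vacant" in (b) and (c).

Since $N(A^*)\subseteq N(D)\cup\{v\}$, the call in (c) is only made when $|N(A^*)|=|N(D)|+1$. In both cases, therefore, the set $D'$ satisfies
$$D'\subsetneq D,\qquad D\to D',\qquad |N(D')|\le|N(D)|.$$
In step (d) we have either $U=D'$ or $|N(U)|<|N(D')|$. Hence $U\ne D$ and $|N(U)|\le|N(D)|$. We have $D\to U$ because $D'\subseteq U$. By Lemma 2, $U$ is good if $D$ is. So $U$ is a substitute for $D$. A restart leaves $|N(D)|$ unchanged, so the eventual output is valid for the original input.

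**Running time.** A call of Push that gets past step 1 satisfies
$$k+2-q\le|N(D)|\le k.$$
Each nested call in (c) raises $|N(D)|$ by one. So at most $q-1$ such calls are nested, however large $k$ is.

Every restart shrinks $D$. One call of Push thus performs at most $n^2$ examinations itself, and at most $n^{2q}$ together with the calls nested in step (c). Decide calls Push at most $n$ times, and each examination calls Decide at most $n$ times. The running time $t(q)$ of Decide therefore satisfies
$$t(q)\le n^{2q+2}\bigl(t(\lfloor q/2\rfloor)+n^{O(1)}\bigr).$$
This gives $t(\ell)\le n^{4\ell+O(\log\ell)}$. ∎

### 3.3 The algorithm

**Theorem 1.** *Given a graph $G$ on $n$ vertices and a set $X$ of $\ell\ge1$ vertices such that $G-X$ has $s$ minimal separators, the treewidth of $G$ can be computed in time $(s+1)^{O(1)}n^{O(\ell)}$.*

*Proof.* List the potential maximal cliques of $H=G-X$ by Proposition 1, and try each $k<n$. Accept a listed set $\Omega$ if $|\Omega|\le k+1$ and Lemma 6 returns "vacant" for every component of $G-\Omega$.

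Accepted sets are safe. If $\Omega$ is feasible, then by Observation 3 no component can receive the verdict "bad", so $\Omega$ is accepted. Hence this is a bag test, and Lemma 5 decides whether $\mathrm{tw}(G)\le k$. ∎

**Corollary 1.** *Treewidth can be solved in time $n^{O(\ell)}$ on graphs with deletion distance $\ell\ge1$ to chordal graphs, interval graphs, cographs, permutation graphs, circle graphs, circular-arc graphs or weakly chordal graphs.*

These classes have polynomially many minimal separators [7] and can be recognized in polynomial time. The modulator can therefore be found by exhaustive search and need not be given.

## 4 Fixed-Parameter Tractability for Distance to Cographs

In this section $H=G-X$ is a cograph. By Lemma 5 it suffices to give a faster bag test for its potential maximal cliques. We first describe the graph around such a set. We then use chunks to select a small set of relevant vertices, and build the test on that set.

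### 4.1 Structure around a bag

The first part of the next lemma is implicit in the algorithm of Bodlaender and Möhring [6].

**Lemma 7.** *Every potential maximal clique of a cograph $H$ has the form $\Omega=N_H[v]$ for a vertex $v$. For $R:=V(H)\setminus\Omega$, the sets $N(u)\cap\Omega$ with $u\in R$ form a chain under inclusion, and adjacent vertices of $R$ give the same set.*

*Proof.* We prove the first claim by induction. It is clear for one vertex. A minimal triangulation of a disconnected graph triangulates each component separately. A connected cograph on at least two vertices consists of two smaller cographs $H_1$ and $H_2$ with all edges between them. A minimal triangulation $H'$ makes one side a clique, say $V(H_2)$, since otherwise it has an induced four-cycle. Then $H'[V(H_1)]$ is a minimal triangulation of $H_1$. So every maximal clique of $H'$ has the form $N_{H_1}[v]\cup V(H_2)=N_H[v]$.

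Let $u,u'\in R$, and let $c\in\Omega$ be adjacent to $u$ but not to $u'$. If $u$ and $u'$ were adjacent, then $(v,c,u,u')$ would be an induced path. So they are nonadjacent. Suppose that some $c'\in\Omega$ is adjacent to $u'$ but not to $u$. If $c$ and $c'$ are adjacent, then $(u,c,c',u')$ is an induced path, and otherwise $(u,c,v,c')$ is one. Both are impossible in a cograph. ∎

Fix such a set $\Omega$, and let $\Omega_1\subsetneq\dots\subsetneq\Omega_p$ be the distinct sets of the chain. Put $\Omega_0:=R_0:=\emptyset$ and
$$R_j:=\{u\in R: N(u)\cap\Omega\subseteq\Omega_j\}\qquad(j\in[p]).$$
Each $R_j$ is a union of components of $H[R]$. The *level* of a set $D\subseteq X\cup R$ is the least $j$ with $D\cap R\subseteq R_j$. A set $D$ of level $j$ satisfies $\Omega_j\subseteq N(D)$.

### 4.2 Chunks and conflicts

As in [11], a *chunk* is an independent subset of $X$ with one or two vertices. A *conflict* of a chunk $\{x,y\}$ is the set of interior vertices of an induced $x$–$y$ path whose interior lies in $R$. Since $H$ is a cograph, a conflict has at most three vertices. We thin out the conflicts with a counting rule of Fafianie and Kratsch [9].

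**Lemma 8.** *In polynomial time one can compute a set $Z\subseteq R$ of $O(\ell^5)$ vertices with the following property. Let $x,y\in X$, let $0\le j\le p$, and let $W\subseteq R_j$ with $|W|\le\ell$. If some $x$–$y$ path has its interior in $R_j\setminus(W\cap Z)$, then some $x$–$y$ path has its interior in $R_j\setminus W$.*

*Proof.* Treat each chunk $\{x,y\}$ separately, and process its conflicts in order of nondecreasing level. Keep a conflict $Q$ unless some subset $Q'\subseteq Q$ with $|Q'|\le2$, possibly empty, is already contained in $(\ell+1)^{3-|Q'|}$ kept conflicts.

Every set $Q'$ of size at most three then lies in at most $(\ell+1)^{3-|Q'|}$ kept conflicts. In particular, at most $(\ell+1)^3$ conflicts are kept for each chunk. Let $Z$ be the union of all kept conflicts.

The property is trivial unless $x$ and $y$ are distinct and nonadjacent. We prove its contrapositive. Suppose that $W$ meets every conflict of $\{x,y\}$ in $R_j$. Then $W':=W\cap Z$ meets every kept one.

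Assume that $W'$ misses a conflict $Q\subseteq R_j$ that was discarded because of $Q'$. At that time $Q'$ was contained in $(\ell+1)^{3-|Q'|}$ kept conflicts, all inside $R_j$. A vertex of $W'$ is not in $Q'$, so it lies in at most $(\ell+1)^{2-|Q'|}$ of them. Since $|W'|\le\ell$, one of them is missed by $W'$, a contradiction. So $W'$ meets every conflict in $R_j$, and hence every $x$–$y$ path with interior in $R_j$. ∎

The chunks of size one contribute a few more vertices at each level. Let $Z_j$ be the union of $Z\cap R_j$ and all sets
$$N(x)\cap(R_j\setminus R_i)\qquad(x\in X,\ 0\le i<j)$$
that have at most $\ell$ vertices. For fixed $x$ these sets are nested, so $|Z_j|\le|Z|+\ell^2$.

### 4.3 The bag test

**Definition 4.** A *position* is a triple $(j,X',S)$ with $0\le j\le p$, $X'\subseteq X$, $S\subseteq Z\cap R_j$ and $|S|\le\ell$. Its *territory* is the set of vertices reachable from $X'$ in $G[X'\cup R_j]-S$.

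Initially no position is marked. We apply the following rule exhaustively.

**Marking Rule.** Mark a position $(j,X',S)$ with territory $U$ if there is a set $T\subseteq X\cup Z_j$ with $|T|\le2\ell$ such that:

- $|N(U)\cup T|\le k+1$, and
- every component of $G[U\setminus T]$ that meets $X$ is contained in the territory of a marked position.

By Lemma 3 and induction, the territory of every marked position is vacant. The next lemma shows that enough positions get marked.

**Lemma 9.** *Every good set $D\subseteq V(G)\setminus\Omega$ that meets $X$ is contained in the territory of a marked position.*

*Proof.* Let $j$ be the level of $D$, and put
$$X':=D\cap X,\qquad B:=\Omega_j\cup\bigl(N(X')\setminus R_j\bigr).$$
Then $B\subseteq N(D)\setminus R_j$. By Lemma 1, choose $v\in D$ such that all components of $G[D]-v$ are good. The set $W:=N(D)\cup\{v\}$ has at most $k+1$ vertices.

If $|B\cup X|\le k+1$, put $S:=\emptyset$. Otherwise put $S:=N(D)\cap Z\cap R_j$. In the second case $|B|>k+1-\ell$, so
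$$|W\cap R_j|\le\ell.\tag{1}$$
In both cases $(j,X',S)$ is a position, and its territory $U$ contains $D$. Call it the position of $D$. We show by induction on $|D|$ that it gets marked.

The neighbors of $R_j$ lie in $\Omega_j\cup X$. Hence $N(U)\subseteq B\cup S\cup X$. In the first case the rule therefore applies with $T=X$. In the second case we verify its two conditions for
$$T:=W\cap(X\cup Z_j),$$
which has at most $2\ell$ vertices by (1).

**The size condition.** We have $B\cup S\subseteq N(D)$. Consider a vertex $y\in N(U)\cap X$. It is joined to some $x\in X'$ by a path with interior in $R_j\setminus S$. Applying Lemma 8 to $N(D)\cap R_j$ gives an $x$–$y$ path whose interior avoids $N(D)$. As $x\in D$ and $y\notin D$, this forces $y\in N(D)$. Thus $N(U)\cup T\subseteq W$.

**The component condition.** Let $A$ be a component of $G[U\setminus T]$ that meets $X$. The vertices of $A\cap X$ lie in $D\setminus\{v\}$. Consider a path in $A$, and two vertices of $X$ on it with no vertex of $X$ between them. The subpath joining them has its interior in $R_j\setminus T$. Applying Lemma 8 to $W\cap R_j$ shows that they are connected in $G-W$. Hence $A\cap X$ lies in a single component $D_1$ of $G[D]-v$.

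Let $(i,X_1,S_1)$ be the position of $D_1$. It is marked by induction, and $i\le j$. We show that its territory contains $A$.

Every component $Q$ of $G[A\cap R]$ contains a neighbor $u$ of some vertex $x\in A\cap X\subseteq X_1$. Since $Q$ is connected, either $Q\subseteq R_i$ or $Q\subseteq R_j\setminus R_i$. Suppose the latter. All neighbors of $x$ in $R_j\setminus R_i$ lie outside $D_1$, so they belong to $N(D_1)\subseteq W$. By (1) there are at most $\ell$ of them, so they also belong to $Z_j$. Then $u\in T$, a contradiction.

Thus $A\subseteq X_1\cup R_i$. The set $A$ is connected, meets $X_1$, and avoids $S_1\subseteq T$. So it lies in the territory of $(i,X_1,S_1)$. ∎

**Theorem 2.** *For the class $\mathcal G$ of cographs, $\mathcal G$-Treewidth can be solved in time $2^{O(\ell\log\ell)}n^{O(1)}$.*

*Proof.* Cographs have polynomially many minimal separators, so Proposition 1 lists the potential maximal cliques of $H$ in polynomial time. For each such set $\Omega$, apply the Marking Rule exhaustively. Accept $\Omega$ if $|\Omega|\le k+1$ and every component of $G-\Omega$ that meets $X$ is contained in the territory of a marked position.

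Accepted sets are safe. Feasible sets are accepted, by Observation 3 and Lemma 9. So this is a bag test, and Lemma 5 applies.

There are $2^{O(\ell\log\ell)}n$ positions, and $2^{O(\ell\log\ell)}$ choices of $T$ for each. This gives the stated running time. ∎

A smallest modulator to cographs can be found in time $4^\ell n^{O(1)}$ by branching on induced four-vertex paths. So here too it need not be given.

## 5 Hardness for Distance to Split Graphs

We now show that Theorem 2 is unlikely to extend to chordal graphs. We reduce from the following problem, which is complete for W[P] (see [10]).

> Weighted Circuit Satisfiability
> **Instance:** A Boolean circuit with $\nu$ inputs, and an integer $r\ge1$.
> **Parameter:** $r$.
> **Question:** Does the circuit accept an input with exactly $r$ ones?

The reduction turns a tree decomposition into an ordering process with a budget of $r$. The process first spends the whole budget on selecting $r$ inputs. After that, its only possible moves evaluate the circuit. An accepting output frees enough room to absorb the modulator.

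**Theorem 3.** *For the class $\mathcal G$ of split graphs, $\mathcal G$-Treewidth is W[P]-hard. The reduction takes polynomial time and produces a modulator of size $r+2$.*

*Proof.* We first modify the circuit. The new circuit $\Gamma$ has an input gate $(j,a)$ for each $j\in[r]$ and $a\in[\nu]$. A *choice* $\alpha\in[\nu]^r$ sets the input $(j,a)$ to one exactly when $\alpha_j=a$. The circuit $\Gamma$ checks that $\alpha_1,\dots,\alpha_r$ are distinct, and that the original circuit accepts the input with ones in these places. We may assume that every other gate has one or two predecessors. The question is now whether $\Gamma$ accepts some choice.

**Construction.** Put $\ell:=r+2$, and $m_j:=r-j+2$ for $j\in[r]$. Note that $m_j\ge2$. Create an independent set $I$ consisting of:

- *tokens* $h_1,\dots,h_{r+1}$, where we write $T_j:=\{h_1,\dots,h_j\}$ and $T_0:=\emptyset$;
- a *selector* $L_{j,a}$ of $m_j$ vertices, for each $j\in[r]$ and $a\in[\nu]$;
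- a *signal* $I_{g,b}$ of two vertices, for each gate $g$ and each $b\in\{0,1\}$.

We describe the circuit by *rules*. A rule has a *premise*, which is a subset of $I$, and a *conclusion*, which is a signal.

- For each input gate $g=(j,a)$ and each $a'\in[\nu]$, there is a rule with premise $L_{j,a'}$. Its conclusion is $I_{g,1}$ if $a'=a$, and $I_{g,0}$ otherwise.
- For each other gate $g$ and each assignment of values to its predecessors, there is a rule whose premise is the union of the corresponding signals. Its conclusion is $I_{g,b}$, where $b$ is the resulting value of $g$.

Next create a clique $K$ of *guards*. Each guard is specified by its *list*, which is its set of neighbors in $I$.

1. For each selector $L_{j,a}$, create $m_j-1$ guards with list $L_{j,a}\cup T_{j-1}$, and one guard with list $L_{j,a}\cup T_j$.
2. Create one guard with list $T_{r+1}$.
3. For each rule with premise $P$ and each vertex $u$ of its conclusion, create one guard with list $T_{r+1}\cup P\cup\{u\}$.
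4. For the output gate $o$, create $\ell$ guards with list $T_{r+1}\cup I_{o,1}$.

Finally, add a clique $X$ of $\ell$ vertices that are adjacent to all of $I$ and to none of $K$. Call the resulting graph $G$, and put $k:=|K|+r$. The graph $G-X$ is a split graph.

A set $Y\subseteq I\cup X$ *releases* a guard if it contains the list of that guard. Define
$$c(Y):=|Y|-(\text{number of guards released by }Y),\qquad D_Y:=(I\cup X)\setminus Y.$$
If $X\not\subseteq Y$, then $D_Y$ is connected, and $N(D_Y)$ consists of $Y$ and the unreleased guards. In that case
$$|N(D_Y)|=|K|+c(Y).\tag{2}$$
Since $G\langle D_\emptyset\rangle=G$, we have $\mathrm{tw}(G)\le k$ if and only if $D_\emptyset$ is good.

For a choice $\alpha$, let $Y_\alpha$ consist of all tokens, the selectors $L_{j,\alpha_j}$, and the signal $I_{g,b}$ for each gate $g$ with value $b$ under $\alpha$. For every gate, exactly one of its rules has its premise inside $Y_\alpha$. We say that this rule *fires*. Its conclusion lies in $Y_\alpha$ as well.

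**From an accepted choice to a decomposition.** Suppose that $\Gamma$ accepts $\alpha$. We grow $Y$ from $\emptyset$ to $Y_\alpha$ one vertex at a time, keeping $c(Y)\le r$.

For $j=1,\dots,r$, add the vertices of $L_{j,\alpha_j}$ and then $h_j$. This round starts with $c(Y)=j-1$. After $m_j-1$ vertices we have $c(Y)=r$. The last selector vertex releases $m_j-1$ guards, giving $c(Y)=j$. The token $h_j$ releases one more guard, so the round ends with $c(Y)=j$.

Now add $h_{r+1}$, and then the signals in $Y_\alpha$ in topological order. Each added vertex releases a guard of type 2 or 3. The guards of type 4 are released too, so $c(Y_\alpha)\le r-\ell$.

By (2), the set $D_{Y_\alpha}$ has at most $k-\ell$ neighbors. It consists of $X$ and an independent set, so it induces a graph of treewidth at most $\ell$. Adding its neighborhood to all bags shows that it is good. Going back through the sequence with Lemma 1 and (2), we find that $D_\emptyset$ is good.

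**From a decomposition to an accepted choice.** Suppose that $D_\emptyset$ is good but $\Gamma$ accepts no choice. Repeated use of Lemma 1 and (2) gives a sequence $\emptyset=Y_0\subset Y_1\subset\dots\subset Y_z$, growing by one vertex at a time, such that $c(Y_i)\le r$ for all $i$ and $|Y_z\cap X|=\ell-1=r+1$.

Let $e_{j,a}(Y)$ be $|Y\cap L_{j,a}|$ minus the number of released guards among the $m_j$ guards of type 1 created for $L_{j,a}$. None of them is released unless $L_{j,a}\subseteq Y$, so $e_{j,a}(Y)\ge0$. If $Y$ lacks a token, then it releases only guards of type 1, and
$$c(Y)=|Y\cap T_{r+1}|+\sum_{j,a}e_{j,a}(Y)+(\text{number of vertices of }Y\text{ in signals or in }X).\tag{3}$$
It follows that $Y_z$ contains all tokens. Let $Y_\tau$ be the first set of the sequence with exactly $r$ tokens. All other terms of (3) vanish for $Y_\tau$. So it has no vertex in a signal or in $X$, and it contains every selector that it meets.

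We claim that $Y_\tau$ contains at most one selector for each $j$. Suppose that it contains $L_{j,a}$ and $L_{j,a'}$ with $a\ne a'$. Since $e_{j,a}(Y_\tau)=0$, it also contains $T_j$. Let $Y$ be the last set of the sequence that does not contain all of $L_{j,a}\cup L_{j,a'}\cup T_{j-1}$. It lacks exactly one vertex $u$ of this union. It precedes $Y_\tau$, so (3) applies.

- If $u$ is a token, then $e_{j,a}(Y)=e_{j,a'}(Y)=m_j$. Hence $c(Y)\ge(j-2)+2m_j>r$.
- Otherwise assume that $u\in L_{j,a'}$. Then $e_{j,a'}(Y)=m_j-1$, and either $h_j\in Y$ or $e_{j,a}(Y)=1$. Hence $c(Y)\ge(j-1)+1+(m_j-1)=r+1$.

Both cases contradict $c(Y)\le r$. This proves the claim, so $Y_\tau\subseteq Y_\alpha$ for some choice $\alpha$.

We now show by induction that $Y_i\subseteq Y_\alpha$ for all $i\ge\tau$. Suppose that this holds for some $i<z$. Since $\Gamma$ rejects $\alpha$, the set $Y_i$ releases no guard of type 4. We assign a distinct vertex of $Y_i$ to each guard that it does release:

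- the guards of type 1 receive distinct vertices of their selector;
- a guard of type 3 belongs to a firing rule, and receives its conclusion vertex;
- the guard of type 2 is released only if $Y_i$ has all $r+1$ tokens, and then receives one of them.

At least $r$ tokens of $Y_i$ remain unassigned, so $c(Y_i)\ge r$.

Every list is either contained in $Y_\alpha$, or includes a whole selector or signal that is disjoint from $Y_\alpha$. In the latter case it has at least two vertices outside $Y_\alpha$. So adding one vertex outside $Y_\alpha$ to $Y_i$ releases no new guard, and raises $c$ above $r$. Hence $Y_{i+1}\subseteq Y_\alpha$.

It follows that $Y_z\subseteq Y_\alpha\subseteq I$, which contradicts $|Y_z\cap X|=r+1$. So $\mathrm{tw}(G)\le k$ if and only if $\Gamma$ accepts some choice. The construction takes polynomial time, since we may assume $r\le\nu$. ∎

**Corollary 2.** *Treewidth parameterized by the deletion distance to chordal graphs belongs to XP and is W[P]-hard.*

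## 6 Conclusion

We have shown that the polynomial-time algorithm of Bouchitté and Todinca tolerates any fixed number of arbitrary extra vertices. For cographs the dependence on this number can be moved out of the exponent. For chordal graphs it cannot, unless FPT = W[P]. Since our reduction raises the parameter by only two, an algorithm with running time $f(\ell)n^{o(\ell)}$ would also solve Weighted Circuit Satisfiability in time $f'(r)n^{o(r)}$.

**Limits of the results.** Our algorithms compute the value of the treewidth. Lemma 4 relies on the duality with brambles, and we have not shown how to construct an optimal decomposition within the same time bounds. Theorem 2 cannot be strengthened to a polynomial kernel unless NP ⊆ coNP/poly, as this already fails for modulators to a single clique [4]. Theorem 1 has no counterpart for Minimum Fill-in unless P = NP, since that problem is NP-hard on split graphs with one added vertex [14].

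**Other graph classes.** For the distance to interval graphs, the third open case in [4], we obtain membership in XP but do not decide whether the problem is FPT. The proof of Theorem 2 needs conflicts of bounded size, and interval graphs have long induced paths. By Lemma 5, it would suffice to find an FPT bag test for their maximal cliques.
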